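\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diag}{\operatorname{Diag}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem \ref{main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Removing resonances by rescaling]{Removing resonances in Loewner equations by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arosio's theorem that every dilation evolution family on the unit ball of $\C^N$ has a Loewner chain with range $\C^N$, normal in the absence of real resonances. A time-dependent homothety removes all the resonances, and the rescaled family is then linearized by a Neumann series.
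\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The method of Loewner \cite{Loewner}, Kufarev \cite{Kufarev} and Pommerenke \cite{Pommerenke} describes a growing family of univalent images of the disc by a differential equation. Pfaltzgraff \cite{Pfaltzgraff} carried it over to the unit ball $\B\subset\C^N$, where the equation reads
\begin{equation}\label{PDE}
\frac{\partial f_t(z)}{\partial t}=-d_zf_t\,H(z,t).
\end{equation}
If $(\vp_{s,t})$ is the flow of the Herglotz vector field $H$, then finding univalent solutions of (\ref{PDE}) is the same as finding univalent solutions of
\begin{equation}\label{functional}
f_s=f_t\circ\vp_{s,t},\quad 0\leq s\leq t,
\end{equation}
see \cite{ABHK}. This note is about equation (\ref{functional}) in the setting of \cite{Arosio}, whose terminology we now recall.

Fix a matrix
$$\Lambda=\Diag(\alpha_1,\dots,\alpha_N),\quad \Re\alpha_j<0\ \text{ for all } j.$$
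A {\sl dilation evolution family} consists of holomorphic mappings $\vp_{s,t}\colon\B\to\B$ such that, for $0\leq s\leq u\leq t$,
$$\vp_{s,s}=\id,\quad \vp_{s,t}=\vp_{u,t}\circ\vp_{s,u},\quad \vp_{s,t}(z)=e^{\Lambda(t-s)}z+O(|z|^2).$$
Holomorphic mappings $f_s\colon\B\to\C^N$ satisfying (\ref{functional}) form an {\sl associated subordination chain}. This is a {\sl Loewner chain} if all the $f_s$ are univalent, and a {\sl dilation Loewner chain} if in addition $f_s(z)=e^{-\Lambda s}z+O(|z|^2)$. A dilation Loewner chain is {\sl normal} when the mappings $e^{\Lambda s}f_s$, $s\geq0$, form a normal family. Finally, a {\sl real resonance} is a relation
$$\Re(i_1\alpha_1+\dots+i_N\alpha_N)=\Re\alpha_j,$$
where $I=(i_1,\dots,i_N)$ is a multi-index of length $|I|\geq2$.

When $2\max_j\Re\alpha_j<\min_j\Re\alpha_j$, the limit $\lim_{t\to\infty}e^{-\Lambda t}\vp_{s,t}$ exists and is a normal chain \cite{GHKK}\cite{DGHK}. Without this inequality the limit may fail to exist. The general case is settled by the following result of Arosio \cite{Arosio}.

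\begin{maintheorem}
Every dilation evolution family $(\vp_{s,t})$ has an associated dilation Loewner chain $(f_s)$ with the following properties.
\begin{enumerate}
\item $\bigcup_{s\geq0}f_s(\B)=\C^N$.
\item If $\Lambda$ has no real resonances, then $(f_s)$ is normal.
\item The subordination chains associated to $(\vp_{s,t})$ are exactly the families $(\Psi\circ f_s)$ with $\Psi\colon\C^N\to\C^N$ entire. Such a family is a Loewner chain if and only if $\Psi$ is univalent.
\end{enumerate}
\end{maintheorem}

In the language of \cite{ABHK}, property (1) says that the Loewner range of $(\vp_{s,t})$ is $\C^N$.

The proof in \cite{Arosio}, extended in \cite{Arosio2} to complete hyperbolic domains, has three stages. Non-resonant monomials are eliminated by induction on the degree. The resonant ones are collected into triangular automorphisms, for whose compositions one proves degree bounds, growth bounds and global attraction. A limit process then disposes of the terms of high degree. Voda \cite{Voda} independently solved (\ref{PDE}) without triangular automorphisms, by allowing $e^{\Lambda t}f_t$ to grow polynomially in $t$. His argument is the closest to ours. It too constructs the Taylor coefficients degree by degree, and then establishes the convergence and univalence of a limit built from them.

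Parts of the theorem also follow from more general and harder results. For the identification of non-autonomous basins with $\C^N$ see Peters \cite{Peters}, Abate, Abbondandolo and Majer \cite{AAM}, and Bera and Verma \cite{BV}. Arosio, Bracci and Wold \cite{ABW} solve (\ref{PDE}) for every Herglotz vector field on $\B$ by Anders\'en--Lempert theory, with a Runge domain as range.

The proof given here uses none of the three stages. It rests on the fact that resonances are not stable under scaling. Let $A=e^\Lambda=\Diag(\lambda_1,\dots,\lambda_N)$, so that a real resonance is an equality $|\lambda^I|=|\lambda_j|$. If at time $n$ we measure lengths in units of $r\theta^n$, the linear part of $\vp_{n,n+1}$ becomes $A/\theta$. The two sides of a resonance are multiplied by different powers of $\theta$, hence $A/\theta$ has no resonances for all but countably many $\theta$. At the same time, a small $r$ makes the nonlinear part small. It is therefore enough to linearize a small perturbation of a non-resonant linear contraction. This is a linear problem, and a Neumann series solves it in all degrees at once. Since the model is linear, the range is seen directly to be $\C^N$. Normality is the case $\theta=1$.

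Several ingredients are borrowed. Proving Poincar\'e's linearization theorem by a contraction in the majorant norm is a known method, see Ilyashenko and Yakovenko \cite[\S5]{IY}, and Wu \cite{Wu} for random and almost periodic systems. The non-resonant linearization in Proposition \ref{linear} is essentially known as well; it is obtained by induction on jets in \cite{Arosio} and by Berger and Reinke \cite{BR}. Rescalings and slowly shrinking domains are used in \cite{JV}\cite{BDM}\cite{AAM} to cope with non-uniform bounds, the normal forms there being polynomial. Discretizing time, extending a local chain along the orbits, and the gluing argument for (3) all come from \cite{Arosio}. What we have not found in the literature is the choice of the rate of shrinking so as to remove the resonances, and the resulting reduction of the whole theorem to one perturbation argument.

Sections \ref{prelim}--\ref{continuous} contain the complete proof. They rely only on textbook facts, and on none of the results quoted above. Section \ref{examples} contains
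\begin{enumerate}
\item a non-resonant family with more than one normal chain,
\item a resonant family on which the effect of the rescaling is explicit.
\end{enumerate}

\section{Preliminaries}\label{prelim}

From now on $(\vp_{s,t})$ is a dilation evolution family, $A=e^\Lambda$, and
$$a=\|A\|=\max_j|\lambda_j|<1.$$
We write $|\cdot|$ for the Euclidean norm and $\Delta$ for the open unit polydisc of $\C^N$. The Schwarz lemma gives $|\vp_{s,t}(z)|\leq|z|$, so the balls $R\B$, $0<R<1$, are invariant. The next two facts are well known, and we prove them for completeness.

\begin{lemma}\label{univalent}
Every $\vp_{s,t}$ is univalent.
\end{lemma}
\begin{proof}
If $t_k-s_k\to0$, any limit of a subsequence of $(\vp_{s_k,t_k})$ is a self-map of $\B$ of the form $z+O(|z|^2)$. By Cartan's uniqueness theorem the only such map is the identity. Fix $R<1$. By Montel's theorem, $\|d_z\vp_{s,t}-\id\|\leq1/2$ on $R\B$ whenever $t-s$ is small enough, and then $\vp_{s,t}$ is an injective self-map of the convex set $R\B$. An arbitrary $\vp_{s,t}$ is a finite composition of such maps.
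\end{proof}

\begin{lemma}\label{decay}
Let $a<\theta\leq1$ and $0<R<1$. Then $\theta^{s-t}\sup_{R\B}|\vp_{s,t}|\to0$ as $t-s\to\infty$, uniformly in $s$.
\end{lemma}
\begin{proof}
For unit vectors $v,w$, the function $\zeta\mapsto\langle\vp_{s,s+1}(\zeta v),w\rangle/\zeta$ is holomorphic on the unit disc, is bounded by $1$, and has modulus at most $a$ at the origin. The Schwarz--Pick lemma gives
$$|\vp_{s,s+1}(z)|\leq|z|\,q(|z|),\quad\text{where}\quad q(x)=\frac{a+x}{1+ax}.$$
On $[0,1)$ the function $q$ is increasing and less than $1$. Set $x_0=R$ and $x_{k+1}=x_kq(x_k)$. Then $x_k\leq q(R)^k\to0$, hence $x_{k+1}/x_k\to a<\theta$, and so $\theta^{-k}x_k\to0$. If $k$ is the integer part of $t-s$, the quantity in the statement is at most $\theta^{-k-1}x_k$.
\end{proof}

\section{Linearization: nearly-linear case}\label{nearlylinear}

We treat a sequence of mappings as a single power series whose coefficients are sequences. Let $\ell^\infty$ be the algebra of bounded complex sequences indexed by $\Z$, with scalars identified with constant sequences. The shift $(Sx)_n=x_{n+1}$ is an invertible isometry of $\ell^\infty$. Let $W$ be the commutative Banach algebra of power series
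$$w=\sum_Iw_Iz^I,\quad w_I\in\ell^\infty,\quad \|w\|=\sum_I\|w_I\|_\infty<\infty.$$
Taking the $n$-th term of every coefficient gives a holomorphic function $w_n$ on $\Delta$, bounded by $\|w\|$, and $w\mapsto w_n$ respects sums and products. For $u=(u^{(1)},\dots,u^{(N)})\in W^N$ put $\|u\|=\max_j\|u^{(j)}\|$. Let $E\subset W^N$ be the closed subspace of elements with no terms of degree less than $2$.

\begin{proposition}\label{linear}
Let $B=\Diag(b_1,\dots,b_N)$, where $0<|b_j|<1$ and
\begin{equation}\label{nonresonant}
|b^I|\neq|b_j|\quad\text{for all } j \text{ and all } |I|\geq2.
\end{equation}
There is $\varepsilon>0$, depending only on $B$, with the following property. If $p\in E$ and $\|p\|\leq\varepsilon$, then the mappings $\psi_n(z)=Bz+p_n(z)$ send $\Delta$ into itself, and there are uniformly bounded holomorphic mappings $h_n(z)=z+O(|z|^2)$ on $\Delta$ such that
\begin{equation}\label{schroder}
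h_{n+1}\circ\psi_n=Bh_n,\quad n\in\Z.
\end{equation}
\end{proposition}
\begin{proof}
Since $b^I\to0$ as $|I|\to\infty$, condition (\ref{nonresonant}) implies that
$$\delta=\inf_{j,\ |I|\geq2}\big||b_j|-|b^I|\big|>0.$$
Fix $c$ with $\|B\|<c<1$ and let $\varepsilon=\min\{c-\|B\|,\ \delta(1-c)/2\}$. Then $Bz$ and $\psi=Bz+p$ have norm at most $c$ in $W^N$. In particular $\psi_n(\Delta)\subset\Delta$.

We look for $h_n=\id+u_n$ with $u\in E$. Equation (\ref{schroder}) becomes
$$(Bu_n-u_{n+1}\circ B)-(u_{n+1}\circ\psi_n-u_{n+1}\circ B)=p_n,$$
that is, $Du-Ku=p$, where
$$(Du)^{(j)}=\sum_{|I|\geq2}\big((b_j-b^IS)u^{(j)}_I\big)z^I,\qquad
(Ku)^{(j)}=\sum_{|I|\geq2}\big(Su^{(j)}_I\big)\big(\psi^I-(Bz)^I\big).$$

The operator $D$ is bounded on $E$ and acts on each coefficient separately. We have
$$b_j-b^IS=b_j\Big(1-\frac{b^I}{b_j}S\Big)=-b^IS\Big(1-\frac{b_j}{b^I}S^{-1}\Big),$$
and by (\ref{nonresonant}) one of the two brackets is inverted by a geometric series. In both cases $\|(b_j-b^IS)^{-1}\|\leq\big||b_j|-|b^I|\big|^{-1}$. Hence $D$ is invertible on $E$, and $\|D^{-1}\|\leq1/\delta$.

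To estimate $K$, let $|I|=k$ and replace the $k$ factors of $(Bz)^I$ by those of $\psi^I$, one at a time. This gives
$$\|\psi^I-(Bz)^I\|\leq kc^{k-1}\|p\|\leq(1+c+\dots+c^{k-1})\|p\|\leq\frac{\|p\|}{1-c}\leq\frac\delta2.$$
Thus $K$ maps $E$ into $E$ with $\|K\|\leq\delta/2$. It follows that
$$u=\sum_{m=0}^\infty(D^{-1}K)^mD^{-1}p$$
converges in $E$ and solves $Du-Ku=p$. The components of every $h_n$ are bounded by $1+\|u\|$.
\end{proof}

\section{Linearization: general case}\label{general}

We now rescale $(\vp_{n,n+1})$ so that both hypotheses of Proposition \ref{linear}, non-resonance and smallness, are satisfied.

\begin{proposition}\label{local}
There are $\theta\in(a,1]$, $r\in(0,N^{-1/2})$ and uniformly bounded holomorphic mappings $h_n(z)=z+O(|z|^2)$ on $\Delta$ with the following property. Set $r_n=r\theta^n$, $B=A/\theta$ and
$$F_n(z)=rB^{-n}h_n(z/r_n),\quad z\in r_n\Delta\subset\B.$$
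Then for all $n\geq0$,
\begin{equation}\label{localchain}
\vp_{n,n+1}(r_n\Delta)\subset r_{n+1}\Delta\quad\text{and}\quad F_{n+1}\circ\vp_{n,n+1}=F_n\ \text{ on } r_n\Delta.
\end{equation}
If $\Lambda$ has no real resonances, one can take $\theta=1$.
\end{proposition}
\begin{proof}
For $B=A/\theta$, the equality $|b^I|=|b_j|$ means $\theta^{|I|-1}=|\lambda^I|/|\lambda_j|$. Each pair $(I,j)$ with $|I|\geq2$ therefore excludes one positive value of $\theta$. Choose $\theta\in(a,1]$ outside this countable set, taking $\theta=1$ if there are no real resonances. Then $\|B\|=a/\theta<1$ and (\ref{nonresonant}) holds.

For $n\geq0$ define $\psi_n$ and $p_n$ by
$$\psi_n(z)=\frac{\vp_{n,n+1}(r_nz)}{r_{n+1}}=Bz+p_n(z),$$
and put $p_n=0$ for $n<0$. By the Cauchy estimates on $N^{-1/2}\Delta\subset\B$, the coefficient of $z^I$ in any component of $\vp_{n,n+1}$ has modulus at most $N^{|I|/2}$. In $\psi_n$ this coefficient is multiplied by $r_n^{|I|-1}/\theta\leq r^{|I|-1}/\theta$. Hence the $p_n$ define an element $p\in E$ with
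$$\|p\|\leq\frac1\theta\sum_{|I|\geq2}N^{|I|/2}r^{|I|-1}=O(r)\quad\text{as } r\to0.$$
Since $B$ does not depend on $r$, Proposition \ref{linear} applies for small $r$ and provides the $h_n$. The inclusion in (\ref{localchain}) is $\psi_n(\Delta)\subset\Delta$, and by (\ref{schroder})
\[
F_{n+1}(\vp_{n,n+1}(z))=rB^{-n-1}h_{n+1}(\psi_n(z/r_n))=rB^{-n}h_n(z/r_n).\qedhere
\]
\end{proof}

\section{Existence and essential uniqueness of Loewner chains}\label{continuous}

When $\theta<1$ the domains of the $F_n$ shrink to the origin. Nothing is lost, because by Lemma \ref{decay} the orbits shrink faster.

\begin{theorem}\label{main}
Every dilation evolution family $(\vp_{s,t})$ has an associated dilation Loewner chain $(f_s)$ with the following properties.
\begin{enumerate}
\item $\bigcup_{s\geq0}f_s(\B)=\C^N$.
\item If $\Lambda$ has no real resonances, then $(f_s)$ is normal.
\item The subordination chains associated to $(\vp_{s,t})$ are exactly the families $(\Psi\circ f_s)$ with $\Psi\colon\C^N\to\C^N$ entire. Such a family is a Loewner chain if and only if $\Psi$ is univalent.
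\end{enumerate}
\end{theorem}
\begin{proof}
We use the notation of Proposition \ref{local}. By the Cauchy estimates there is $\rho\in(0,1)$ such that $\|d_zh_n-\id\|\leq1/2$ for $|z|\leq\rho$ and all $n$. Therefore
\begin{equation}\label{koebe}
h_n \text{ is injective on } \rho\B\quad\text{and}\quad h_n(\Delta)\supset\tfrac\rho2\B.
\end{equation}
For the inclusion, note that if $|w|<\rho/2$, then $z\mapsto w+z-h_n(z)$ is a contraction of $\rho\overline\B$ into itself, and its fixed point solves $h_n(z)=w$.

Fix $s\geq0$ and $R<1$. By Lemma \ref{decay}, $\vp_{s,n}(R\B)\subset\rho r_n\B$ for all large integers $n$. For these $n$ the mapping $F_n\circ\vp_{s,n}$ is defined on $R\B$. It is independent of $n$ by (\ref{localchain}), and injective by (\ref{koebe}) and Lemma \ref{univalent}. As $R$ is arbitrary, the formula
\begin{equation}\label{chain}
f_s(z)=F_n(\vp_{s,n}(z)),\quad n \text{ large},
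\end{equation}
defines a univalent mapping $f_s\colon\B\to\C^N$. It fixes the origin, and $d_0f_s=A^{-n}e^{\Lambda(n-s)}=e^{-\Lambda s}$. From $\vp_{s,n}=\vp_{t,n}\circ\vp_{s,t}$ we get $f_s=f_t\circ\vp_{s,t}$. So $(f_s)$ is an associated dilation Loewner chain.

(1) By (\ref{localchain}), $f_n=F_n$ on $r_n\Delta$. Thus (\ref{koebe}) gives
$$f_n(\B)\supset\frac{r\rho}2\,B^{-n}(\B)\supset\frac{r\rho}2\Big(\frac\theta a\Big)^n\B,$$
and these balls exhaust $\C^N$ because $\theta>a$.

(2) In this case $\theta=1$, so $r_n=r$ and $B=A$. Given $R<1$, Lemma \ref{decay} yields $T\geq0$ such that $\vp_{s,t}(R\B)\subset r\Delta$ whenever $t-s\geq T$. For $s\geq0$ choose an integer $n$ with $T\leq n-s\leq T+1$. By (\ref{localchain}), formula (\ref{chain}) holds on $R\B$ with this $n$, that is,
$$e^{\Lambda s}f_s(z)=r\,e^{-\Lambda(n-s)}h_n\big(\vp_{s,n}(z)/r\big),\quad z\in R\B.$$
The right-hand side is bounded independently of $s$ and $z$, and Montel's theorem applies.

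(3) If $\Psi$ is entire, then $(\Psi\circ f_s)$ satisfies (\ref{functional}). Conversely, let $(g_s)$ be an associated subordination chain. For $s\leq t$ we have, on the open set $f_s(\B)\subset f_t(\B)$,
$$g_t\circ f_t^{-1}=g_t\circ\vp_{s,t}\circ f_s^{-1}=g_s\circ f_s^{-1}.$$
By (1) these holomorphic mappings glue to an entire mapping $\Psi$, and $g_s=\Psi\circ f_s$. Any two points of $\C^N$ lie in a common $f_s(\B)$, so $\Psi$ is injective exactly when all the $g_s$ are.
\end{proof}

\begin{remark}
The papers \cite{Voda}\cite{Arosio2} also treat non-diagonal $\Lambda$. The proof above covers any $\Lambda$ with $a=\|e^\Lambda\|<1$, after one change. Section \ref{prelim} does not use diagonality. Choose $\theta$ from the eigenvalues as before, and take linear coordinates in which $A/\theta=B+Q$, with $B$ diagonal and $Q$ as small as we please. With $\psi=(B+Q)z+p$, the equation $h_{n+1}\circ\psi_n=(B+Q)h_n$ reads $Du-(K-Q)u=p$, and $\|K\|\leq\|Qz+p\|/(1-c)$. So the Neumann series converges when $Q$, and then $r$, are small enough. One continues with $A/\theta$ in place of $B$, with $\Delta$ the unit polydisc of the new coordinates, and with $r,\rho$ so small that $r\Delta\subset\B$ and $\rho\overline\B\subset\Delta$.
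\end{remark}

\section{Examples}\label{examples}

Both examples are special cases of counterexamples in \cite{Arosio}.

\subsection*{1}
The normal chain in (2) need not be unique. The matrix $\Lambda=\Diag(-1,-5/2)$ has no real resonances, and the family $\vp_{s,t}(z)=e^{\Lambda(t-s)}z$ has the normal chain $f_s(z)=e^{-\Lambda s}z$. For $\Psi(w)=(w_1,w_2+w_1^2)$ we find
$$e^{\Lambda s}\Psi(f_s(z))=(z_1,z_2+e^{-s/2}z_1^2),$$
so $(\Psi\circ f_s)$ is a second normal chain.

\subsection*{2}
The vector field $H(z)=(-z_1,-2z_2+z_1^2)$ satisfies $\Re\langle H(z),z\rangle\leq0$ on $\B\subset\C^2$. Its flow is the dilation evolution family
$$\vp_{s,t}(z)=\big(e^{s-t}z_1,\ e^{2(s-t)}(z_2+(t-s)z_1^2)\big),$$
with the resonance $2\alpha_1=\alpha_2$. Given an associated dilation Loewner chain $(g_s)$, let $\gamma_s$ be the coefficient of $z_1^2$ in the second component of $e^{\Lambda s}g_s$. Comparing coefficients in $g_s\circ\vp_{0,s}=g_0$ gives $\gamma_s=\gamma_0-s$, so there is no normal chain. After the rescaling of Section \ref{general}, equation (\ref{schroder}) is solved for $n\geq0$ by
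$$h_n(z)=(z_1,\ z_2-r\,n\theta^nz_1^2).$$
This sequence is unbounded for $\theta=1$ and bounded for every $\theta<1$. Formula (\ref{chain}) turns it into the chain $f_s(z)=e^{-\Lambda s}(z_1,z_2-sz_1^2)$.

\end{document}
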